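\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Galois covers that are not rational pullbacks]{Galois covers that are not rational pullbacks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\`ebes, K\"onig, Legrand and Neftin proved that, unless the finite group $G$ embeds in $\PGL_2(\Cc)$, the Galois covers of the line with group $G$ cannot all be pulled back from covers with a bounded number of branch points. We give a short proof, whose main step is to apply a derivation to the coefficients of a rational function and to count zeros. It shows more: for these groups, a cover with at least seven branch points, algebraically independent over $\Qq$, is not the pullback of any Galois cover along a map of degree at least $2$. The theorem and its converse are proved over every algebraically closed field of characteristic $0$.
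\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $0$ and let $f:X\to\Pp^1_k$ be a Galois cover, with equation $P(t,y)=0$. Substitute a non-constant function $T\in k(U)$ for $t$. If the equation stays irreducible over $k(U)$, it defines a Galois cover $f_T:X_T\to\Pp^1_k$ with the same group, called a \emph{rational pullback} of $f$.

In inverse Galois theory, this is the easiest way to pass from one realization of a group to others. One would like to know for which groups a few realizations account in this way for all the rest.

\subsection{Main results}\label{ssec:main}

Write $G\subset\PGL_2(\Cc)$ when $G$ embeds in $\PGL_2(\Cc)$. Our purpose is to give a short proof of the following answer.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group.

\noindent
{\rm (a)} If $G\subset\PGL_2(\Cc)$, then all Galois covers of $\Pp^1_k$ of group $G$ are rational pullbacks of a single one, which has at most $3$ branch points.

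\noindent
{\rm (b)} If $G\not\subset\PGL_2(\Cc)$ and $r_0\geq0$, then, for every integer $R>\max(r_0,|G|)$, some Galois cover of $\Pp^1_k$ of group $G$ with exactly $R$ branch points is not a rational pullback of any Galois cover with at most $r_0$ branch points.
\end{theorem}

Statement (a) is due to D\`ebes \cite[Corollary 2.5]{Deb18}. Statement (b), for all sufficiently large $R$, is the main result of D\`ebes, K\"onig, Legrand and Neftin. Theorem \ref{thm:main} contains both \cite[Theorem 1.1]{DKLN21}, where $k=\Cc$, and its refinement \cite[Theorem 1.2]{DKLN21}; the Hurwitz stack in the latter is the one to which the cover in (b) belongs.

The proof becomes easier once $r_0$ is removed from the statement. Call a Galois cover \emph{minimal} if it is not of the form $f_T$ with $f$ a Galois cover and $\deg T\geq2$.

\begin{theorem}\label{thm:minimal}
Let $G$ be a finite group with $G\not\subset\PGL_2(\Cc)$.

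\noindent
{\rm (a)} A Galois cover of $\Pp^1_k$ of group $G$ is minimal if it has at least $7$ branch points and these are elements of $k$ algebraically independent over $\Qq$.

\noindent
{\rm (b)} For every $R>|G|$, there is a minimal Galois cover of $\Pp^1_k$ of group $G$ with exactly $R$ branch points, all of them in $\Zz$.
\end{theorem}

A pullback along a map of degree $1$ preserves the number of branch points, so Theorem \ref{thm:minimal}(b) implies Theorem \ref{thm:main}(b). For $k=\Cc$, Theorem \ref{thm:minimal}(a) already suffices, since the branch points can be placed at will (Lemma \ref{lem:ret}). The constant $7$ is optimal (Remark \ref{rem:six}).

\subsection{Application}\label{ssec:appl}

We also recover \cite[Corollary 1.5]{DKLN21}, on the Beckmann--Black regular lifting property, without the comparison of branch point numbers from \cite{Deb18} that is used there.

\begin{corollary}
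A finite group $G$ embeds in $\PGL_2(\Cc)$ if and only if any two Galois covers of $\Pp^1_k$ of group $G$ are rational pullbacks of a common Galois cover.
\end{corollary}

Indeed, one direction is Theorem \ref{thm:main}(a). For the other, Theorem \ref{thm:minimal}(b) gives two minimal covers with different numbers of branch points, and these cannot be pullbacks of the same cover.

\subsection{Methods and organization of the paper}\label{ssec:methods}

Suppose that $f$ has $r$ branch points and that $\deg T=n\geq 2$. Consider the points which $T$ sends to a branch point of $f$ but which are not branch points of $f_T$. If $f_T$ is as in Theorem \ref{thm:minimal}(a), there are fewer than $(r-2)(n-1)$ of them, because they are multiple points of $T$ (Lemma \ref{lem:few}). There are also at least $(r-2)(n-1)$ of them, because the branch points of $f_T$ are algebraically independent (Lemma \ref{lem:many}). Over $\Cc$, this contradiction is the whole argument.

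The guiding idea, that pullbacks depend on too few parameters, comes from \cite{DKLN21}, which contains the only earlier proof of Theorem \ref{thm:main}(b) known to us. There it is carried out with Hurwitz spaces, spaces of defining equations, a Riemann--Roch bound for the degrees of these equations, discriminant maps, fiber dimensions, and a regrouping of the cycles of the monodromy of $T$. None of these is needed here. To reach fields such as $\overline{\Qq}$, we do keep three ingredients of that proof: the bound on $\deg T$ in genus at least $2$, Chevalley's theorem (in the form of quantifier elimination), and the exclusion of genus $1$ by a choice of inertia groups \cite[Lemma 3.2]{DKLN21}.

Our count has a close precedent in the theory of isomonodromic deformations. Diarra \cite{Dia13} showed that a complete non-elementary solution of a Garnier system obtained by pulling back a fixed equation has at most six non-apparent singular points, and Diarra and Loray \cite{DL15} let the equation vary as well. Lemma \ref{lem:few} is a variant of their estimates for hyperbolic orbifolds which also covers the Euclidean ones. The inequality in Lemma \ref{lem:many} is the one given by the classical count of the moduli of a rational function by its critical values. We prove it directly, in the manner of the Wronskian proof of the Mason--Stothers theorem. Finally, for $G\not\subset\PGL_2(\Cc)$, Garcia-Armas \cite{GA16} constructed a $G$-curve with no equivariant map of degree at least $2$ to a faithful $G$-curve. He too rules out targets of genus $1$, but he then passes to a target of least genus, which does not make the number of branch points large.

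The standard facts we use are listed in \S\ref{sec:prelim}. Theorem \ref{thm:minimal} is proved in \S\ref{sec:minimal}. In \S\ref{sec:converse} we prove Theorem \ref{thm:main}(a) by writing out D\`ebes's argument in terms of a quadratic form.

\section{Notation and prerequisites}\label{sec:prelim}

\subsection{Covers and pullbacks}

Curves are smooth, projective and irreducible over $k$, and $g_X$ denotes the genus of $X$. Covers are taken up to isomorphism over $\Pp^1_k$. For $T\in k(U)\setminus k$ and $q\in\Pp^1(k)$, let $m_q$ be the multiplicity of $T$ at $q$.

Let $f:X\to\Pp^1_k$ be a Galois cover of group $G$, with branch points $t_1,\dots,t_r$ and ramification indices $e_1,\dots,e_r\geq2$. The notation $f_T$ always implies that the fiber product of $f$ and $T$ is irreducible, and $X_T$ is its normalization. Then $f_T$ is Galois of group $G$, and the projection $X_T\to X$ is $G$-equivariant of degree $n=\deg T$.

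By Abhyankar's lemma \cite[Theorem 3.9.1]{Sti09},
\begin{equation}\label{eq:abh}
q\text{ is a branch point of }f_T\iff T(q)=t_i\text{ and }e_i\nmid m_q\text{ for some }i.
\end{equation}
The Riemann--Hurwitz formula gives
\begin{equation}\label{eq:rh}
2g_X-2=|G|\Bigl(r-2-\sum_{i=1}^r\frac1{e_i}\Bigr),\qquad 2g_{X_T}-2\geq n(2g_X-2).
\end{equation}

The finite subgroups of $\PGL_2(k)$ are, whatever $k$ is, the cyclic groups, the dihedral groups (including $(\Zz/2\Zz)^2$), $A_4$, $S_4$ and $A_5$. Hence $G\not\subset\PGL_2(\Cc)$ implies that $g_X\geq1$, that $G$ is not cyclic, and that $|G|\geq8$.

\subsection{Prerequisites}

\subsubsection{Riemann's existence theorem}

Let $b_1,\dots,b_R\in\Pp^1(k)$ be distinct, and let $\sigma_1,\dots,\sigma_R$ be non-trivial elements that generate $G$ and have product $1$. Then there is a Galois cover of group $G$, branched exactly at $b_1,\dots,b_R$, for which $\langle\sigma_j\rangle$ is an inertia group above $b_j$. See \cite[Theorem 2.13]{Vol96} for $k=\Cc$ and \cite[XIII, Corollaire 2.12]{SGA1} in general. We need one consequence.

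\begin{lemma}\label{lem:ret}
If $R>|G|\geq3$, then any $R$ distinct points of $\Pp^1(k)$ are the branch points of a Galois cover $Y\to\Pp^1_k$ of group $G$ such that each element of $G$ has a fixed point on $Y$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_{R-2}$ run through all of $G\setminus\{1\}$, with repetitions if necessary, and let $\tau$ be their product. Take $\sigma_{R-1}\notin\{1,\tau^{-1}\}$ and $\sigma_R=(\tau\sigma_{R-1})^{-1}$.
\end{proof}

\subsubsection{Derivations}\label{sssec:der}

If $b_1,\dots,b_R\in k$ are algebraically independent over $\Qq$, the partial derivatives $\partial/\partial b_j$ of $\Qq(b_1,\dots,b_R)$ extend to derivations $\partial_j$ of $k$, as the characteristic is $0$ \cite[Chapter VIII, \S5]{Lan02}.

\subsubsection{Quantifier elimination}\label{sssec:qe}

A first-order formula in the language of rings, with free variables $x_1,\dots,x_R$, is equivalent in all algebraically closed fields of characteristic $0$ to one and the same Boolean combination of equations $F=0$, with $F\in\Zz[x_1,\dots,x_R]$ non-zero \cite[Theorem 3.2.2]{Mar02}. This is used only in \S\ref{ssec:fields}.

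\section{Proof of Theorem \ref{thm:minimal}}\label{sec:minimal}

\subsection{Proof of Theorem \ref{thm:minimal}(a)}

\subsubsection{Reduction to Lemmas \ref{lem:few} and \ref{lem:many}}

The two lemmas bound the same number from opposite sides.

\begin{lemma}\label{lem:few}
Let $f:X\to\Pp^1_k$ be a Galois cover with $g_X\geq1$, whose branch point set $S$ has $r$ elements. Let $T\in k(U)$ have degree $n\geq2$, and suppose that the branch point set $B$ of $f_T$ has at least $7$ elements. Then $r\geq3$, $B\subset T^{-1}(S)$, and
\[
|T^{-1}(S)\setminus B|<(r-2)(n-1).
\]
\end{lemma}

\begin{lemma}\label{lem:many}
Let $T\in k(U)$ have degree $n\geq1$ and let $S\subset\Pp^1(k)$ have $r\geq3$ elements. If $B\subset T^{-1}(S)$ consists of elements of $k$ algebraically independent over $\Qq$, then
\[
|T^{-1}(S)\setminus B|\geq(r-2)(n-1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:minimal}{\rm (a)} assuming the lemmas]
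Suppose that the cover is $f_T$, with $f:X\to\Pp^1_k$ Galois and $\deg T\geq2$. As $G\not\subset\PGL_2(\Cc)$, we have $g_X\geq1$. Both lemmas then apply to the branch point sets of $f$ and $f_T$, and their conclusions contradict each other.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:few}}

Since $g_X\geq1$, \eqref{eq:rh} gives $\sum_i1/e_i\leq r-2$, so $r\geq3$. By \eqref{eq:abh}, $B\subset T^{-1}(S)$. Suppose that $T^{-1}(t_i)$ has $R_i$ points in $B$ and $a_i$ points outside $B$. The latter have multiplicity at least $e_i$, again by \eqref{eq:abh}, so
\[
e_ia_i\leq n-R_i.
\]
We have to bound $a=\sum_ia_i$, knowing that $R=\sum_iR_i\geq7$.

If $r\geq4$, we use only $e_i\geq2$:
\[
2a\leq rn-R<rn-4=2(r-2)(n-1)-(r-4)(n-2)\leq2(r-2)(n-1).
\]

If $r=3$, order the indices so that $e_1\leq e_2\leq e_3$. As $\sum_i1/e_i\leq1$, the triple $(e_1,e_2,e_3)$ is termwise at least one of $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. Call that one $(d_1,d_2,d_3)$. Since $\sum_i1/d_i=1$ and $d_i\leq6$,
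\[
a\leq\sum_{i=1}^3\frac{n-R_i}{d_i}\leq n-\frac R6<n-1,
\]
as required. \qed

\subsubsection{Proof of Lemma \ref{lem:many}}

Write $S=\{t_1,\dots,t_r\}$, $B=\{b_1,\dots,b_R\}$ and $Z=T^{-1}(S)$. The Riemann--Hurwitz formula for $T$ gives $rn-|Z|\leq2n-2$, so $|Z|>(r-2)n$. This proves the lemma if $R\leq r-2$. Assume from now on that $R>r-2$.

Change the coordinate on the target of $T$ by an element of $\PGL_2(k)$ so that $\infty\notin S$ and $t_1,t_2,t_3\in\Qq$. Change the coordinate on the source by an element of $\PGL_2(\Qq)$ so that $\infty\notin Z$; this keeps $B$ algebraically independent.

With $\partial_j$ as in \S\ref{sssec:der}, consider the derivations
\[
D=c_1\partial_1+\dots+c_{r-2}\partial_{r-2}\qquad(c_j\in k).
\]
The conditions $Dt_4=\dots=Dt_r=0$ are $r-3$ homogeneous linear equations in the $r-2$ unknowns $c_j$. Fix a non-zero solution. Then $D$ vanishes on $S$, while $Db_j=c_j$ for $j\leq r-2$ and $Db_j=0$ for $j>r-2$. So the set $M=\{q\in Z: Dq\neq0\}$ is non-empty, and
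\begin{equation}\label{eq:moved}
|M|\leq r-2+|Z\setminus B|.
\end{equation}

Extend $D$ to $k(U)$ by setting $DU=0$. For $q\in Z$, write $T-T(q)=(U-q)^{m_q}w$, where $w\in k(U)$ has neither a zero nor a pole at $q$. Since $T(q)$ lies in $S$, it is killed by $D$, and
\[
DT=(U-q)^{m_q-1}\bigl(-m_q\,(Dq)\,w+(U-q)\,Dw\bigr).
\]
By the quotient rule, $Dw$ has no pole at $q$. Thus the order of $DT$ at $q$ is exactly $m_q-1$ if $q\in M$, and at least $m_q$ otherwise. In particular $DT\neq0$, because $M\neq\emptyset$. Counted with multiplicity, $DT$ has at least $\sum_{q\in Z}m_q-|M|=rn-|M|$ zeros in $k$.

On the other hand, if $T=P/Q$ with $P,Q\in k[U]$ of degree at most $n$, then
\[
DT=\frac{Q\cdot DP-P\cdot DQ}{Q^2}
\]
has at most $2n$ zeros in $k$. Hence $|M|\geq(r-2)n$, and \eqref{eq:moved} yields $|Z\setminus B|\geq(r-2)(n-1)$. \qed

\begin{remark}\label{rem:six}
Theorem \ref{thm:minimal}(a) fails for six branch points, as a map from Diarra's list \cite{Dia13} shows. Take $P,Q\in\Cc[U]$ of degrees $2$ and $3$, whose seven coefficients are algebraically independent. The differential $(P_1,Q_1)\mapsto3P^2P_1-2QQ_1$ of the map $(P,Q)\mapsto P^3-Q^2$ is injective, since $Q$ is prime to $P$ and $\deg P_1<\deg Q$. So the seven coefficients of $P^3-Q^2$ are algebraically independent, and hence so are its six roots. Let $f$ be the cover of group $\PSL_2(\Ff_7)$ given by the Klein quartic, with indices $3,7,2$ above $0,1,\infty$, and let $T=P^3/Q^2$. The fiber product is irreducible, as the group has no proper subgroup of index at most $6$. By \eqref{eq:abh}, $f_T$ is branched exactly at the six roots.
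\end{remark}

\subsection{Proof of Theorem \ref{thm:minimal}(b)}\label{ssec:fields}

The field $k$ may not contain $R$ algebraically independent elements. The next lemma shows that, in genus at least $2$, suitable integers serve equally well.

\begin{lemma}\label{lem:integers}
Let $G$ be a finite group and $R\geq7$. There is a set $B$ of $R$ integers which is not the branch point set of any $f_T$ with $f:X\to\Pp^1_k$ Galois of group $G$, $g_X\geq2$ and $\deg T\geq2$.
\end{lemma}

\begin{proof}
Suppose that such an $f_T$ has $R$ branch points. Let $n=\deg T$ and let $r$ be the number of branch points of $f$. By \eqref{eq:rh},
\[
R|G|>2g_{X_T}-2\geq n(2g_X-2)\quad\text{and}\quad 2g_X-2\geq\max\bigl(2,\,|G|(r/2-2)\bigr).
\]
Therefore
\begin{equation}\label{eq:bounds}
2\leq n\leq R|G|,\qquad 3\leq r\leq2R+4.
\end{equation}

Let $K$ be any algebraically closed field of characteristic $0$. Call a tuple $\mathbf b=(b_1,\dots,b_R)$ of distinct elements of $K$ \emph{special} if, for some $(n,r)$ satisfying \eqref{eq:bounds}, there are $T\in K(U)$ of degree $n$ and $S\subset\Pp^1(K)$ of size $r$ such that $T^{-1}(S)$ consists of $b_1,\dots,b_R$ and fewer than $(r-2)(n-1)$ other points. By Lemma \ref{lem:few}, it suffices to find a tuple of distinct integers that is not special in $k$.

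Being special is a first-order condition: there are finitely many pairs $(n,r)$, a map of degree $n$ is given by two binary forms of degree $n$ with non-zero resultant, and a point of $\Pp^1$ is given by two coordinates. By \S\ref{sssec:qe}, it is equivalent to a Boolean combination, independent of $K$, of equations $F_1=0,\dots,F_s=0$ with non-zero $F_l\in\Zz[x_1,\dots,x_R]$. A tuple of algebraically independent complex numbers satisfies none of these equations, and it is not special, by Lemma \ref{lem:many}. Hence a tuple satisfying none of the equations is never special. It remains to choose $\mathbf b\in\Zz^R$ at which the polynomial $F_1\cdots F_s\prod_{i<j}(x_i-x_j)$ does not vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}{\rm (b)}]
We have $R>|G|\geq8$. Take $B$ from Lemma \ref{lem:integers}, and a cover $Y\to\Pp^1_k$ with branch point set $B$ from Lemma \ref{lem:ret}. Suppose that it is $f_T$, with $f:X\to\Pp^1_k$ Galois and $\deg T\geq2$. Then $g_X\leq1$ by the choice of $B$, and $g_X\neq0$ since $G\not\subset\PGL_2(\Cc)$.

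So $g_X=1$. The group $G$ acts on the regular differentials of $X$ through a character $G\to k^\times$, whose kernel consists of translations. But each element of $G$ has a fixed point on $Y$, hence on $X$, so none is a non-trivial translation. Thus $G$ embeds in $k^\times$ and is cyclic, a contradiction.
\end{proof}

\begin{remark}
Lemma \ref{lem:integers} and Theorem \ref{thm:minimal}(a) put no condition on the ramification type. They therefore also give, for $R>\max(r_0,6)$, the two variants in \cite{DKLN21} that concern all ramification types: Theorem 3.1 there (genus at least $2$) and Remark 3.7 there (uncountable $k$, for $G\not\subset\PGL_2(\Cc)$). We do not treat the separate results of that paper on ramification types containing no pullback at all, or on fields that are not algebraically closed.
\end{remark}

\section{Proof of Theorem \ref{thm:main}(a)}\label{sec:converse}

We may assume that $G$ is a non-trivial subgroup of $\PGL_2(k)$. It acts by conjugation on the space $V$ of $2\times2$ matrices of trace $0$, and preserves the non-degenerate quadratic form $\det$. Sending a non-zero nilpotent matrix to its kernel identifies the conic $X=\{\det=0\}\subset\Pp(V)$ equivariantly with $\Pp^1_k$. The quotient map $f:X\to X/G\cong\Pp^1_k$ is a Galois cover of group $G$. As $g_X=0$, \eqref{eq:rh} gives $r-2<\sum_i1/e_i\leq r/2$, so $f$ has at most $3$ branch points.

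Let $Y\to\Pp^1_k$ be any Galois cover of group $G$, with function field extension $L/k(U)$. Consider the $k(U)$-vector space $W=(V\otimes_kL)^G$ of equivariant rational maps from $Y$ to $V$. By Galois descent for vector spaces, $W\otimes_{k(U)}L=V\otimes_kL$. So $\det$ is a non-degenerate ternary quadratic form on $W$, with values in $k(U)$. In a suitable basis it reads
\[
p_1x_1^2+p_2x_2^2+p_3x_3^2,
\]
with $p_i\in k[U]$, say of degree at most $d$. Finding a zero with $x_i\in k[U]$ of degree at most $d$ amounts to solving $3d+1$ homogeneous equations in $3d+3$ unknowns over $k$, so there is a non-trivial one (this is Tsen's argument).

A smooth conic over $k(U)$ with one rational point has infinitely many. We thus obtain infinitely many equivariant morphisms $Y\to X$. At most two are constant, since $G$ fixes at most two points of $X$. A non-constant one induces a non-constant map $T:Y/G\to X/G$ and an equivariant embedding $k(X)\subset L$. As $G$ acts faithfully on $k(X)$, Galois theory shows that $k(X)$ and $k(U)$ generate $L$. The natural map $k(X)\otimes_{k(T)}k(U)\to L$ is then a surjection between $k(U)$-algebras of dimension $|G|$, hence an isomorphism. This says that $Y\to\Pp^1_k$ is $f_T$. \qed

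\end{document}
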